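# How far from treewidth can a good digraph width measure be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph width measure is *powerful* if every MSO₁-definable problem can be solved in polynomial time on digraphs of bounded width. Ganian et al. proved that, unless P = NP, a powerful measure bounds the undirected treewidth whenever it is monotone under directed topological minors and efficiently orientable. We remove efficient orientability without strengthening the complexity assumption. We then remove arc contractions too. For measures that are only monotone under subdigraphs, and powerful in the non-uniform sense, we show that the possible growth of treewidth is determined exactly by the circuit complexity of the linear-time hierarchy. For instance, all such measures force treewidth $O(\log n)$ if and only if some language in that hierarchy needs circuits of exponential size.

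## 1 Introduction

Treewidth owes its place in algorithmic graph theory to two features. It is monotone under minors, and all problems definable in monadic second-order (MSO) logic are tractable where it is bounded [3]. Attempts to find a new measure for directed graphs with both features have not succeeded.

Ganian, Hliněný, Kneis, Meister, Obdržálek, Rossmanith and Sikdar [6] gave a reason. Assuming P ≠ NP, they showed that a powerful measure which is monotone under directed topological minors bounds the treewidth of the underlying graph. This is a directed counterpart of a theorem of Makowsky and Mariño [14]. It has a further hypothesis, *efficient orientability*: a nearly optimal orientation of any graph must be computable in polynomial time. The orientation can instead be supplied as advice, but then one has to assume NP ⊄ P/poly (cf. the journal version of [6]).

Less is known when only deletions are allowed. Grohe [9] conjectured that MSO₂ model checking is intractable on subgraph-closed classes whose treewidth is not polylogarithmic. Kreutzer and Tazari [10] proved this under density and constructibility conditions, with threshold $\log^{28\gamma}n$, where $\gamma>1$ depends on the density. Ganian, Hliněný, Langer, Obdržálek, Rossmanith and Sikdar [7] obtained a polylogarithmic threshold for MSO₁ with vertex labels and applied it to digraph measures. Both papers assume that satisfiability has no subexponential algorithms; the main theorem of [7] is stated under the non-uniform Exponential Time Hypothesis (ETH). A refutation of ETH has recently been announced [16]. Nothing below depends on ETH or on its refutation.

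Our first question is whether efficient orientability is needed. It is not. Theorem 6.1 reaches the conclusion of [6] from P ≠ NP alone. It uses one fixed sentence, and it lets the measure grow by any computable function when a minor is taken. The reason is structural: one explicit orientation of each subdivided planar subcubic graph occurs in *every* digraph of large enough treewidth.

Our second question is how large the treewidth can be if the measure is only monotone under subdigraphs. Theorem 6.7 answers it by an unconditional equivalence with circuit lower bounds for the linear-time hierarchy. It needs no labels and no density or constructibility condition. The main step is that treewidth *linear* in $k$ suffices to encode any linear-time alternating computation with boundedly many alternations on $k$ input bits. One direction of the equivalence applies to all powerful measures. The other produces measures that are powerful with circuits in place of algorithms.

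Section 3 lists the properties of measures that we study. Section 4 contains the encoding, and Section 5 the unavoidable orientation. The main results are proved in Section 6. Three supplementary proofs are in the Appendix.

## 2 Definitions and notation

Graphs and digraphs are finite and, unless stated otherwise, simple. A digraph may contain a *digon*, that is, two opposite arcs. We write $|D|$ for the number of vertices of $D$, $U(D)$ for its underlying graph, and $\operatorname{tw}(D)$ for the treewidth of $U(D)$. The set of vertices with at least three neighbours is $V_3(D)$. A graph is *subcubic* if its degrees are at most 3, and *$r$-sparse* if each subgraph $H$ has at most $r|H|$ edges. Logarithms are binary.

The logic MSO₁ quantifies over vertices and vertex sets and has the predicate $adj$, or $arc$ for digraphs. The logic MSO₂ also quantifies over edges and edge sets. An MSO₁ sentence about $U(D)$ is read on $D$ by replacing $adj(u,v)$ with $arc(u,v)\vee arc(v,u)$.

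The *linear-time hierarchy* LINH consists of the binary languages accepted in linear time by alternating multitape Turing machines with a bounded number of alternations. It contains SAT: guess a value for each occurrence of a variable, check the clauses, and universally compare two occurrences. For a language $L$, let $\operatorname{size}_L(k)$ be the least size of a Boolean circuit of fan-in two that decides $L$ on $\{0,1\}^k$.

## 3 Properties of digraph width measures

A *digraph width measure* is an isomorphism-invariant function $\delta$ from digraphs to $\mathbb N$. The first definition is from [6].

**Definition 3.1.** The measure $\delta$ is *powerful* if each MSO₁ sentence $\varphi$ has an XP algorithm: given $D$ and $d\ge\delta(D)$, it decides $D\models\varphi$ within $(|D|+2)^{f(d)}$ steps, for some computable $f$. The measure is *treewidth-bounding* if there is a computable $b$ such that $\delta(D)\le d$ implies $\operatorname{tw}(D)\le b(d)$.

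**Definition 3.2.** The measure $\delta$ is *non-uniformly powerful* if, for each MSO₁ sentence $\varphi$ and each $d$, some polynomial-size family of circuits decides $D\models\varphi$ from the adjacency matrix whenever $\delta(D)\le d$.

Every powerful measure is non-uniformly powerful.

**Definition 3.3.** The measure $\delta$ is *monotone* under a containment relation if $\delta(F)\le\delta(D)$ whenever $D$ contains $F$. It is *nearly monotone* if instead $\delta(F)\le g(\delta(D))$ for a fixed computable $g$.

## 4 Hard MSO problems inside any graph of large treewidth

This section shows that words of length $k$ can be written into any graph of treewidth $12k+16$ by deleting edges, in such a way that MSO₂ can compute with them.

**Theorem 4.1.** *For every $L\in\mathrm{LINH}$ there is an MSO₂ sentence $\psi_L$ with the following property. If $k\ge2$ and $\operatorname{tw}(G)\ge 12k+16$, then there are disjoint sets $E_0,\dots,E_k\subseteq E(G)$ such that, for all $x\in\{0,1\}^k$, the graph*
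$$G_x=\Big(V(G),\ E_0\cup\bigcup_{i:\,x_i=1}E_i\Big)$$
*satisfies $\psi_L$ if and only if $x\in L$.*

The idea of storing the word on a definably ordered tree is due to Kreutzer and Tazari [10], who attach a grid-like minor to the tree and simulate a machine there. We use the rest of the graph only to compare cardinalities. This suffices by the following theorem.

**Theorem 4.2 (More and Olive [15], Wrathall [18]).** *A language of nonempty binary words is in LINH if and only if it is MSO-definable when a word $x$ of length $k$ is represented by the structure $(\{1,\dots,k\},<,+,\{i:x_i=1\})$, with $+$ a ternary relation.*

A *model* of a tree $T$ in $G$ is a family of disjoint connected sets $Z_t\subseteq V(G)$, $t\in V(T)$, with an edge between $Z_t$ and $Z_{t'}$ whenever $tt'\in E(T)$. The next lemma is due to Leaf and Seymour, who obtain a better constant. The Appendix proves the form that we use.

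**Lemma 4.3 ([11]).** *Let $T$ be a tree with $w$ vertices, and let $\operatorname{tw}(G)\ge2w$. There are a set $C\subseteq V(G)$, a model $(Z_t)$ of $T$ in $G-C$, and a root in each $Z_t$, with the following property. Any two disjoint sets $P,Q$ of roots with $|P|=|Q|$ are joined by $|P|$ disjoint paths whose inner vertices lie in $C$.*

*Proof (of Theorem 4.1).* Take the path
$$a_1\,b_1\,p_1\;a_2\,b_2\,p_2\;\cdots\;a_k\,b_k\,p_k\;c_1\,c_2\,c_3,$$
called the *spine*, and attach leaves until each of its vertices has degree 3. The resulting tree $T$ has $6k+8$ vertices. Apply Lemma 4.3.

As $T$ is subcubic, the model contains a subdivision $T'$ of $T$. We extend its pendant paths inside the sets of the leaves, so that each leaf of $T'$ is the root of its set. We keep the names of the spine vertices in $T'$. The pendant path at $p_i$ is a *leg*, and its leaf is $r_i$. The other pendant paths are *hairs*.

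For every two disjoint subsets of $\{r_1,\dots,r_k\}$ of equal size, fix paths as in Lemma 4.3. They meet $T'$ only in their ends. For $i\geq 1$, let $E_i$ be the edge set of the hair at $b_i$. Let $E_0$ consist of the other edges of $T'$ and the edges of all fixed paths.

We now define the structure of Theorem 4.2 in $G_x$, by MSO₂ formulas that do not depend on $G$, $k$ or $x$.

*Positions.* A *thread* is a path with at least one edge whose inner vertices have degree 2 and whose ends do not. A vertex is *marked* if it has degree at least 3 and a thread joins it to a vertex of degree 1.

Every vertex of $C$ has degree 0 or at least 2. Every $r_i$ has degree at least 2, since $k\ge2$. So the vertices of degree 1 are exactly the tips of the hairs present in $G_x$. Hence the marked vertices are the $a_i$, the $c_i$, and those $b_i$ with $x_i=1$.

Of any two consecutive degree-3 vertices on the subdivided spine, at least one is marked. The subdivided spine is therefore the union of the threads that have a marked end and no end of degree 1. Its unmarked vertices of degree 3 are $p_1,\dots,p_k$. They form the domain.

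*Order and letters.* Read the degree-3 vertices along the spine. Only from the end $c_3$ are the first three all marked. This defines the direction of the spine, and thus $<$. Moreover, $x_i=1$ if and only if the two degree-3 vertices directly before $p_i$ exist and are marked.

*Addition.* For sets $P,Q$ of positions, let $\mathrm{eq}(P,Q)$ say that some edge set forms vertex-disjoint paths such that

- each path has one end in $P\setminus Q$ and the other in $Q\setminus P$, and
- each vertex of these two sets is an end of a path.

This implies $|P|=|Q|$. Conversely, if $|P|=|Q|$, then the fixed paths between the corresponding leaves $r_i$, extended by the legs, witness $\mathrm{eq}(P,Q)$. Now $i+j=l$ holds if and only if $j<l$ and $\mathrm{eq}(\{p_1,\dots,p_i\},\{p_{j+1},\dots,p_l\})$.

Substituting these definitions into the sentence that Theorem 4.2 provides for $L$ gives $\psi_L$. □

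## 5 Unavoidable directed topological minors

Contracting an arc identifies its ends and discards loops and repeated arcs.

**Definition 5.1 ([6]).** An arc $a=(x,y)$ of $D$ is *2-contractible* if

- $x$ or $y$ has exactly two neighbours, and
- $(y,x)$ is an arc, or there are no $z,z'\in V_3(D)$ such that, in $D-a$, $z$ reaches $y$ and $x$ reaches $z'$. Paths of length zero count.

A *directed topological minor* of $D$ is a digraph obtained from a subdigraph of $D$ by successively contracting 2-contractible arcs.

A *2-path* is a path of $U(D)$ whose inner vertices have exactly two neighbours in $D$. Lemma 5.4 of [6] shortens 2-paths to length two. We also need to control the resulting orientation.

**Lemma 5.2.** *Let $D$ have no digon, and let $Q$ be a 2-path with ends $u,v$ and an inner vertex that is a sink. Then contractions of 2-contractible arcs of $Q$ turn it into $u\to s\leftarrow v$, leaving the rest of $D$ unchanged.*

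*Proof.* Fix the two arcs entering the sink. They point in opposite directions along $Q$. Any other arc $a=(x,y)$ of $Q$ therefore points the same way as one of them, say $a'$. At least one end of $a$ is an inner vertex.

Suppose that $a'$ lies beyond $y$. The vertices of $Q$ from $y$ to the tail of $a'$ are all inner, and no arc of $D-a$ enters this set from outside. So no vertex of $V_3(D)$ reaches $y$ in $D-a$. If $a'$ lies before $x$, then symmetrically $x$ reaches no vertex of $V_3(D)$ in $D-a$.

Thus $a$ is 2-contractible. Its contraction keeps the two fixed arcs and creates no digon. Repeat until only these two arcs of $Q$ remain. □

For a graph $H$, let $H^\bullet$ be the digraph obtained by replacing each edge $uv$ with a new vertex $s_{uv}$ and the arcs $(u,s_{uv})$ and $(v,s_{uv})$.

**Theorem 5.3.** *There is a polynomial $h$ such that, for every planar subcubic graph $H$, every digraph $D$ with $\operatorname{tw}(D)\ge h(|H|)$ contains $H^\bullet$ as a directed topological minor.*

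*Proof.* A *diamond* has vertices $s,t,y,z$ and all edges except $st$. Form $H'$ from $H$ by replacing each edge $uv$ with two new diamonds, on $s_i,t_i,y_i,z_i$ for $i=1,2$, and the edges $us_1$, $t_1s_2$, $t_2v$. Then $H'$ is planar and subcubic, and $|H'|=O(|H|)$.

By the excluded grid theorem [2], a graph with no minor isomorphic to a given planar graph has treewidth polynomial in the size of that graph. A subcubic minor is a topological minor. So, for a suitable $h$, the graph $U(D)$ contains a subdivision of $H'$. Keep one arc of $D$ for each of its edges.

Consider an edge $uv$ of $H$. Of the three arcs at $z_i$, two enter it or two leave it. The three routes
$$s_iz_it_i,\qquad s_iz_iy_it_i,\qquad s_iy_iz_it_i$$
use the three different pairs of edges at $z_i$. Hence there is a $u$–$v$ path through the two subdivided diamonds on which each of $z_1,z_2$ is a source or a sink. An oriented path has a sink between any two sources. In all cases, then, this path has an inner sink.

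Keep the vertices of $H$ and one such path for each edge, and delete everything else. The paths are now 2-paths, and Lemma 5.2 applied to each gives $H^\bullet$. □

## 6 Optimal closure property results for digraph width measures

We begin with the strengthening of Theorem 6.5 of [6]. Let $\eta$ be the MSO₁ sentence saying that some vertex set contains all vertices of degree 3 and induces a cycle in the underlying graph.

**Theorem 6.1.** *Let $\delta$ be a digraph width measure such that*

*a) $\delta$ is not treewidth-bounding;*

*b) $\delta$ is nearly monotone under directed topological minors.*

*Then $\delta$ is powerful if and only if* P = NP. *An XP algorithm for $\eta$ alone already implies* P = NP.

*Proof.* Each MSO₁ sentence defines a problem in the polynomial hierarchy. So if P = NP, every measure is powerful.

Now assume P ≠ NP, and let $\mathcal A$ be an XP algorithm for $\eta$ with exponent $f$. For a cubic graph $H$, we have $H^\bullet\models\eta$ if and only if $H$ is Hamiltonian. Hamiltonicity of cubic planar graphs is NP-complete [8].

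Given $d$, put $d'=\max_{i\le d}g(i)$, with $g$ from b). Enumerate the cubic planar graphs $H$. For each, run $\mathcal A$ on $(H^\bullet,d')$ for $(|H^\bullet|+2)^{f(d')}$ steps, and check by exhaustive search whether it has returned the correct answer. If it always had, this clocked algorithm would solve an NP-complete problem in polynomial time. So the enumeration finds a graph $H_d$ on which it fails, and therefore $\delta(H_d^\bullet)>d'$.

By b), no digraph $D$ with $\delta(D)\le d$ contains $H_d^\bullet$ as a directed topological minor. Theorem 5.3 gives $\operatorname{tw}(D)<h(|H_d|)$. This bound is computable from $d$, contradicting a). □

Efficient orientability was motivated in [6, Theorem 6.8] by a measure whose orientations reveal a 3-colouring. There is no conflict with that example. It makes one problem easy, and the digraphs $H^\bullet$ are bipartite.

We turn to measures that are only monotone under subdigraphs. These can be powerful without being treewidth-bounding [6, Theorem 6.6], so the question is how fast the treewidth can grow with $|D|$. We need two known results.

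**Theorem 6.2 (Courcelle [4]).** *For each $r$, every MSO₂ sentence is equivalent on $r$-sparse graphs to an MSO₁ sentence.*

**Theorem 6.3 (Chekuri and Chuzhoy [1]).** *Every graph of treewidth at least $t$ has a subcubic subgraph of treewidth $\Omega(t/\operatorname{polylog}t)$.*

**Theorem 6.4.** *Let $\delta$ be non-uniformly powerful and monotone under subdigraphs. Let $d,r\in\mathbb N$ and $L\in\mathrm{LINH}$. There is a constant $c$ such that $\operatorname{size}_L(k)\le|D|^c$ whenever $k$ is sufficiently large, $\delta(D)\le d$, and one of the following holds:*

*a) $U(D)$ has an $r$-sparse subgraph of treewidth at least $12k+16$;*

*b) $\operatorname{tw}(D)\ge k\log^a k$, where $a$ is an absolute constant.*

*Proof.* By Theorem 6.3, case b) follows from case a) with $r=2$.

In case a), let $G$ be the subgraph, made spanning by adding isolated vertices. Take $\psi_L$ and the graphs $G_x$ from Theorem 4.1. They are $r$-sparse, so Theorem 6.2 replaces $\psi_L$ by an MSO₁ sentence $\varphi$ that depends only on $L$ and $r$.

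Let $D_x$ be the spanning subdigraph of $D$ whose arcs are those lying over edges of $G_x$. Then $\delta(D_x)\le d$, and $D_x\models\varphi$ if and only if $x\in L$. As a function of $x$, each entry of the adjacency matrix of $D_x$ is a constant or a single bit $x_i$. Substitute these entries into the circuit for $\varphi$, $d$ and $|D|$. □

Case b) already gives the result of [7] on digraph measures without vertex labels. The density condition there provides, for every $\varepsilon>0$ and all $t$, digraphs of width at most $d$ with treewidth at least $t$ and $O(2^{t^\varepsilon})$ vertices. Then every language in LINH, including SAT, has circuits of size $2^{O(k^\varepsilon)}$ for every $\varepsilon>0$.

An exact result needs two more lemmas, both proved in the Appendix. The first lets us pass from case b) to the lossless case a). It is a form of an observation of Lipton, Rose and Tarjan [12].

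**Lemma 6.5.** *If a subgraph-closed class satisfies $\operatorname{tw}(G)=O(\sqrt{|G|})$, then all its graphs are $r$-sparse for some fixed $r$.*

The second is a converse of Theorem 6.4. It builds on the use of long subdivisions in [14] and [6, Theorem 6.6].

**Lemma 6.6.** *There are languages $L_1,L_2,\ldots\in\mathrm{LINH}$ and constants $a_1,a_2,\ldots\ge1$ with the following property. For any infinite sets $K_1,K_2,\ldots\subseteq\mathbb N$, there are a non-uniformly powerful measure $\delta$ that is monotone under subdigraphs, numbers $k_j\in K_j$, and digraphs $D_j$ such that*
$$\delta(D_j)=1,\qquad \operatorname{tw}(D_j)\ge k_j/a_j\ge j,\qquad |D_j|\le 3\big(\operatorname{size}_{L_j}(k_j)+k_j\big)^2 .$$

Call a nondecreasing function $s:\mathbb N\to[2,\infty)$ *admissible* if $\log s(k)/\log k\to\infty$ and there is a constant $\lambda$ with $s(2k)\le s(k)^\lambda$ for all $k$.

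**Theorem 6.7.** *For every admissible $s$, the following are equivalent.*

*a) There are $L\in\mathrm{LINH}$ and $\varepsilon>0$ such that $\operatorname{size}_L(k)\ge s(k)^\varepsilon$ for all large $k$.*

*b) For every non-uniformly powerful measure $\delta$ that is monotone under subdigraphs, and every $d$, there is a constant $c$ such that $s(\operatorname{tw}(D))\le|D|^c$ whenever $\delta(D)\le d$ and $|D|\ge2$.*

*Proof.* Assume a), and fix $\delta$ and $d$. Let $\delta(D)\le d$, and let $t=\operatorname{tw}(D)$ be large. Apply Theorem 6.4 b) with $k=\lceil\sqrt t\rceil$. As $s$ is superpolynomial, the resulting constant $c_1$ satisfies
$$|D|^{c_1}\ge s(k)^\varepsilon\ge k^{4c_1}\ge t^{2c_1}.$$
Hence the class $\{U(D):\delta(D)\le d\}$ has treewidth $O(\sqrt{|D|})$. It is subgraph-closed, so by Lemma 6.5 its graphs are $r$-sparse for a fixed $r$.

We can now apply Theorem 6.4 a) to $U(D)$ itself, with $k=\lfloor t/13\rfloor$. For large $t$ we have $12k+16\le t\le16k$. With a new constant $c_2$, this gives
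$$s(t)\le s(k)^{\lambda^4}\le\operatorname{size}_L(k)^{\lambda^4/\varepsilon}\le|D|^{c_2\lambda^4/\varepsilon}.$$
Increasing the exponent covers the finitely many small values of $t$. This proves b).

Assume that a) fails, and take $L_j,a_j$ from Lemma 6.6. By admissibility, for each $j$ there is $\mu_j>0$ with $s(\lceil k/a_j\rceil)\ge s(k)^{\mu_j}$ for all $k$. Since a) fails for $L_j$ and $s$ is superpolynomial, the set
$$K_j=\big\{k:\ 3(\operatorname{size}_{L_j}(k)+k)^2\le s(\lceil k/a_j\rceil)^{1/j}\big\}$$
is infinite. Lemma 6.6 yields a measure and digraphs $D_j$ of width 1 with $s(\operatorname{tw}(D_j))\ge|D_j|^j$. So b) fails. □

**Corollary 6.8.** *Consider the classes $\{D:\delta(D)\le d\}$, where $\delta$ is non-uniformly powerful and monotone under subdigraphs. Circuit lower bounds below are meant for all large $k$.*

*a) Let $0<\alpha\le1$. Every such class has treewidth $O(\log^{1/\alpha}|D|)$ if and only if some language in LINH needs circuits of size $2^{\Omega(k^\alpha)}$.*

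*b) Every such class has polylogarithmic treewidth if and only if some language in LINH needs circuits of size $2^{k^\varepsilon}$ for some $\varepsilon>0$.*

*Proof.* Part a) is Theorem 6.7 for $s(k)=2^{1+k^\alpha}$, and it implies the "if" direction of b). If no language as in b) exists, then every set
$$K_j=\big\{k:\ 3(\operatorname{size}_{L_j}(k)+k)^2\le2^{(k/a_j)^{1/j}}\big\}$$
is infinite. Lemma 6.6 then gives digraphs of width 1 with $\operatorname{tw}(D_j)\ge\log^j|D_j|$ and $|D_j|\to\infty$. □

*Remark 6.9.* The upper bounds on treewidth also apply to any subgraph-closed class $\mathcal G$ of undirected graphs on which each MSO₁ property is decidable in polynomial time. To see this, set $\delta(D)=1$ if $U(D)\in\mathcal G$, and $\delta(D)=|D|$ otherwise. In particular, Grohe's conjecture holds, with no side condition on the class, if SAT needs circuits of size $2^{k^\varepsilon}$ at all large lengths.

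## 7 Conclusions

Unless P = NP, a powerful measure that respects directed topological minors is treewidth-bounding, however it treats orientations. The assumption cannot be weakened, since P = NP makes every measure powerful.

For measures that respect only subdigraphs, bounds on treewidth and circuit lower bounds for LINH are the same problem. This equivalence is for non-uniformly powerful measures. We do not know an analogous characterization for powerful measures in terms of running time. Our proof uses a digraph of small width and large treewidth as advice, and an abstract measure offers no way to find one.

## Appendix

### Additions to Section 4

*Proof (of Lemma 4.3).* By [17], $G$ has a bramble of order greater than $2w$. This is a family of connected sets, any two of which intersect or are adjacent, such that no $2w$ vertices meet them all. For $|X|\le2w$, let $\beta(X)$ be the vertex set of the unique component of $G-X$ that contains a member of the bramble.

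Call $X$ *tight* if no $Y$ with $|Y|<|X|$ satisfies $\beta(Y)\subseteq\beta(X)$. A tight set $X$ equals the neighbourhood $N(\beta(X))$.

Order the vertices of $T$ so that the first $j$ always induce a subtree $T_j$. Call $X$ *good* if it is tight, $j=|X|\le w$, and $G-\beta(X)$ has a model of $T_j$ with exactly one vertex of $X$ in each set. The empty set is good. Choose a good $X$ with $C=\beta(X)$ minimal, and put $j=|X|$. The roots are the vertices of $X$.

*No $Y$ with $|Y|\le j$ has $\beta(Y)\subsetneq C$.* Such a $Y$ would have size $j$ and be tight. So $Y=N(\beta(Y))$ would lie in $W=(C\cup X)\setminus\beta(Y)$.

Suppose that $S\subseteq W$, with $|S|<j$, meets all $X$–$Y$ paths of $G[W]$. Then $\beta(Y)\subseteq\beta(S)$. Every path from $\beta(Y)$ to $X$ contains a $Y$–$X$ path of $G[W]$, so $\beta(S)$ avoids $X$. Thus $\beta(S)\subseteq C$, contrary to the tightness of $X$.

By Menger's theorem, $G[W]$ therefore has $j$ disjoint $X$–$Y$ paths. Add each to the set of the model that contains its end in $X$. This shows that $Y$ is good, contrary to the minimality of $C$.

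*We have $j=w$.* Otherwise, consider the next vertex of $T$ and the root corresponding to its neighbour in $T_j$. That root has a neighbour $v\in C$. If $j=0$, take any $v\in C$. Then $\beta(X\cup\{v\})\subsetneq C$, and $X\cup\{v\}$ is tight by the previous claim. Adding $\{v\}$ to the model shows that it is good, again a contradiction.

*The paths exist.* Let $P,Q\subseteq X$ be disjoint and of equal size. If the required paths do not exist, some $S$ with $|S|<|Q|$ meets all $P$–$Q$ paths of $G[C\cup P\cup Q]$. The connected set $C'=\beta(X\cup S)\subseteq C$ cannot have neighbours in both $P\setminus S$ and $Q\setminus S$. Say it has none in $Q\setminus S$. Then $Y=(X\setminus Q)\cup S$ contains $N(C')$ and avoids $C'$. So $\beta(Y)=C'$ and $|Y|<w$, contrary to the tightness of $X$. □

### Additions to Section 6

We use the standard fact that an $n$-vertex graph $G$ can be written as $G[A]\cup G[B]$ with $|A\cap B|\le\operatorname{tw}(G)+1$ and $|A\setminus B|,|B\setminus A|\le2n/3$.

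*Proof (of Lemma 6.5).* There are constants $K,n_0$ such that, for each graph $G$ of the class with $n\ge n_0$ vertices, these sets satisfy
$$|A|,|B|\le 3n/4,\qquad |A|+|B|\le n(1+K/\sqrt n).$$
Call $|E(H)|/|H|$ the density of $H$. One of $G[A],G[B]$ has at least the density of $G$ divided by $1+K/\sqrt n$. Pass to that graph, and repeat until fewer than $n_0$ vertices remain. The final density is below $n_0$. The orders decrease geometrically, so the product of the factors $1+K/\sqrt n$ is bounded independently of $G$. Thus the density is bounded on the class, which is subgraph-closed. □

*Proof (of Lemma 6.6).* We subdivide explicit expanders so that the length of each path identifies its edge. Up to MSO₁ equivalence of fixed rank, a subdigraph then has a description whose length is linear in the size of the expander.

*The digraphs.* Let $\Gamma_p$ be the bipartite multigraph whose inputs and outputs are two copies of $\mathbb Z_p^2$, with input $(x,y)$ joined to the outputs
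$$(x,y),\quad(x,x+y),\quad(x,x+y+1),\quad(x+y,y),\quad(x+y+1,y).$$
By [5], there is an absolute $\kappa>0$ such that each set $X$ of inputs has at least $(1+\kappa(1-|X|/p^2))|X|$ neighbours.

Contract the edges of the first kind. In the resulting graph, each set $X$ of at most half the vertices has at least $\kappa|X|/2$ neighbours outside $X$. Applying this to the smaller of $A\setminus B$ and $B\setminus A$ gives $\operatorname{tw}(\Gamma_p)\ge\gamma p^2$, for an absolute $\gamma\in(0,1]$.

Number the edges lexicographically as $e=1,\dots,5p^2$. Obtain $D(p,\ell)$ by replacing edge $e$ with a directed path $P_e$ of length $\ell+e$ from its input to its output.

*Their subdigraphs.* Let $F\subseteq D(p,\ell)$. The maximal directed paths of $F$ of positive length partition its arcs, and each lies in some $P_e$. Call such a path a *link* if both its ends have at least two neighbours in $F$. A link is a whole path $P_e$. Given $p$ and $\ell$, its length determines $e$, and hence the names of its ends in $\Gamma_p$. Every other maximal directed path has an end of degree 1. So $F$ is the union of the following oriented forests, which meet only in ends of links:

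- the links;
- for each end $v$ of a link, the tree $F_v$ formed by $v$ and the maximal directed paths at $v$ that are not links;
- the union $F_0$ of the components without a link.

*Short descriptions.* Enumerate the MSO₁ sentences on digraphs as $\varphi_1,\varphi_2,\dots$, and let $q_i$ be the quantifier rank of $\varphi_i$. The *$q$-type* of a digraph with distinguished vertices is the set of formulas of rank at most $q$ that it satisfies. We use three standard facts [3, 13]. There are finitely many $q$-types with at most two distinguished vertices. For fixed $q$, the type of an oriented forest is computable in polynomial time. Finally, a piece attached only at its distinguished vertices can be replaced by one of the same $q$-type without changing the $q$-type of the whole.

Let $\Sigma_i$ consist of a blank and the $q_i$-types of oriented forests with at most two distinguished vertices. Fix a representative of each type. Describe $F$ by the word $w\in\Sigma_i^{7p^2+1}$ that lists

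- the type of $F_0$;
- the type of $(F_v,v)$, for each vertex $v$ of $\Gamma_p$;
- the type of the link $P_e$ with its two ends, for each edge $e$.

Missing pieces get blanks. Let $R_i(p,w)$ be the digraph obtained by gluing the representatives according to the incidences of $\Gamma_p$. Then $F\models\varphi_i$ if and only if $R_i(p,w)\models\varphi_i$.

*The languages.* Choose $c_j\ge8$ so that, for all $p\ge1$, each pair $(i,w)$ with $i\le j$ and $w\in\Sigma_i^{7p^2+1}$ fits into $c_jp^2$ bits, using fixed-length codes for letters. Let $L_j$ consist of the words of length $k\ge c_j$ that encode, after padding, such a pair with $p=\lfloor\sqrt{k/c_j}\rfloor$ for which $R_i(p,w)$ is defined and satisfies $\varphi_i$.

This language is in LINH. Only $j$ fixed sentences occur, and $R_i(p,w)$ has $O(k)$ vertices, each named by a position in $w$ and a vertex of a representative. So each quantifier needs $O(k)$ guessed bits. An atomic formula needs a bounded number of lookups and some arithmetic on $O(\log k)$-bit numbers, which takes time $O(k)$. That the letters fit together is checked universally in the same way. Put $a_j=4c_j/\gamma$.

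*The measure.* Set $\ell_0=0$. For $j=1,2,\dots$, choose $k_j\in K_j$ with $k_j\ge ja_j$ and $k_j>2\ell_{j-1}$, and put
$$p_j=\big\lfloor\sqrt{k_j/c_j}\big\rfloor,\qquad \ell_j=\operatorname{size}_{L_j}(k_j)+k_j,\qquad D_j=D(p_j,\ell_j).$$
Then $\operatorname{tw}(D_j)\ge\gamma p_j^2\ge k_j/a_j$. Since $7p_j^2\le k_j\le\ell_j$, we also have $|D_j|\le3\ell_j^2$. The paths $P_e$ of $D_j$ have lengths in $(\ell_j,2\ell_j]$, and these intervals are pairwise disjoint.

Let $\delta(F)=1$ if $F$ is isomorphic to a subdigraph of some $D_j$, and $\delta(F)=|F|$ otherwise. This measure is monotone under subdigraphs.

It remains to decide a fixed sentence $\varphi_i$ on $n$-vertex digraphs $F$ with $\delta(F)\le d$. We may assume $n>d$, so that $F$ embeds in some $D_j$. As advice, take $k_j$, $p_j$, $\ell_j$ and a smallest circuit for $L_j$ at length $k_j$, for all $j$ with $\ell_j<n$. The advice has length polynomial in $n$.

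Compute the links of $F$. If there are none, $F$ is an oriented forest and we decide $\varphi_i$ directly. Otherwise, the length of any link determines $j$ and shows that $\ell_j<n$. If $j<i$, then $F$ has bounded size. If $j\ge i$, compute the description $w$ of $F$ and evaluate the circuit for $L_j$ on the code of $(i,w)$.

This takes polynomial time with polynomial advice, so it can be done by polynomial-size circuits. Hence $\delta$ is non-uniformly powerful. □
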